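\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\I}{\operatorname{I}}

\begin{document}

\title{A short proof of the $1/4$-pinched flag curvature theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Wilking proved that the complex sectional curvature of a Riemannian manifold is nonnegative as soon as $0\le K(P)\le 4K(Q)$ for all tangent planes $P$, $Q$ with a line in common. We give a short proof. In a given complex plane we choose the vector whose real and imaginary parts span the real plane of largest curvature. The second derivative test at this vector gives one linear inequality, the pinching gives another, and the theorem follows by subtraction. Neither an inequality of Berger type nor a normal form for complex planes is needed.
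\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold with curvature tensor $R$, the sign being chosen so that a plane with orthonormal basis $X,Y$ has sectional curvature $K=R(X,Y,X,Y)$. The flag curvature of a unit vector $e\in T_xM$ is the quadratic form $R(e,\cdot,e,\cdot)$ on $e^\perp$. Its values on unit vectors are the curvatures of the planes through $e$. A nonnegatively curved manifold has \emph{$1/4$-pinched flag curvature} if the largest eigenvalue of each such form is at most four times the smallest. In other words, for all $x\in M$ and all planes $P,Q\subset T_xM$,
\begin{equation}\label{eq:pinch}
0\le K(P)\le 4K(Q)\qquad\text{whenever } P\cap Q\ne\{0\}.
\end{equation}
Andrews and Nguyen \cite{AN} studied this condition in dimension four by means of the Ricci flow. In higher dimensions the link to the Ricci flow is the complex sectional curvature, whose definition is recalled in Section 2. The following result of \cite{BS} builds on \cite{BW}; we state it in the formulation of \cite{NWo}.

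\begin{theorem*}[Brendle--Schoen]
Let $(M,g)$ be compact, of dimension at least four, and of positive complex sectional curvature. Then the normalized Ricci flow starting at $g$ converges to a metric of constant positive curvature.
\end{theorem*}

When \emph{all} pairs of planes at a point are $1/4$-pinched, the sign of the complex sectional curvature was determined by Hern\'andez \cite{He} and Yau--Zheng \cite{YZ} in negative curvature; see \cite{BS,NWo} for positive curvature. The main theorem of Ni and Wilking \cite[Theorem 1.1]{NW} says that pairs with a common line suffice. The purpose of this note is to give a simpler proof of it.

\begin{theorem}[Ni--Wilking]\label{main}
A nonnegatively curved Riemannian manifold with $1/4$-pinched flag curvature has nonnegative complex sectional curvature.
\end{theorem}

The proof in \cite{NW} expresses $R(X,Y,Z,W)$ through sectional curvatures by polarization, and estimates the resulting terms by a sharp inequality for pinched quadratic forms. This gives an extension of Berger's inequality \cite{B1} to flag pinching. A basis of the complex plane is then put into normal form, and a function of the two remaining parameters is minimized. Ge \cite{Ge} recently applied the same extension of Berger's inequality to a different pinching condition. The closest earlier argument that avoids it is, to our knowledge, due to Li \cite[Section 3]{Li}. He adds three inequalities, obtained from three bases of one isotropic plane, and deduces nonnegative \emph{isotropic} curvature from a hypothesis weaker than \eqref{eq:pinch}. That hypothesis does not control general complex planes.

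Our proof, given in Section 2, replaces all of the above steps by the choice of one maximizing vector. The idea is borrowed from K\"ahler geometry, where the second derivative test at a maximum of the holomorphic sectional curvature is a classical way to bound bisectional curvatures; see Berger \cite{B2} and Goldberg--Kobayashi \cite{GK}. The point here is that the test works for an arbitrary curvature tensor and an arbitrary complex plane without real vectors, and that the only error term has the favorable sign.

In Section 3 we recover the strict version of Theorem \ref{main} and its equality case, and with the former the following sphere theorem.

\begin{corollary}[\cite{AN,NW}]\label{sphere}
Let $(M,g)$ be compact, of dimension at least four, and assume $0<K(P)<4K(Q)$ for all tangent planes with a common line. Then $M$ is diffeomorphic to a spherical space form.
\end{corollary}

Section 4 contains the standard example for sharpness and the version for nonpositive curvature.

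\section{From flag pinching to complex sectional curvature}

We work in one tangent space $T_xM$ and use only the algebraic symmetries of $R$. Extend $R$ and the metric $\langle\cdot,\cdot\rangle$ complex multilinearly to $T_xM\otimes\C$. The Hermitian product on this space is $\langle U,\bar V\rangle$, and $|U|^2=\langle U,\bar U\rangle$. Put
\[
k(U,V)=R(U,V,\bar U,\bar V),\qquad k_0(U,V)=|U|^2|V|^2-|\langle U,\bar V\rangle|^2 .
\]
Thus $k_0$ is the function $k$ of the curvature tensor $\I$ of the unit sphere. The \emph{complex sectional curvature} of a complex plane $\sigma$ with basis $U,V$ is the real number $K^{\C}(\sigma)=k(U,V)/k_0(U,V)$. It does not depend on the basis. For real vectors the same quotient is the usual sectional curvature.

We need two identities. They hold for every algebraic curvature tensor, and hence for $k_0$ as well as for $k$.

\begin{lemma}\label{lem}
Let $U=X+iY$ and $V=Z+iW$ with $X,Y,Z,W$ real, and let $U_t=U+tV$ for $t\in\C$. Then
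\begin{align}
k(U,V)+k(U,\bar V)&=2\big(k(X,Z)+k(X,W)+k(Y,Z)+k(Y,W)\big),\label{eq:sum}\\
\frac{\partial^2}{\partial t\,\partial\bar t}\Big|_{t=0}k(U_t,\bar U_t)&=4k(U,\bar V)-2k(U,V).\label{eq:lap}
\end{align}
\end{lemma}

\begin{proof}
By the parallelogram law for the Hermitian form $k(U,\cdot)$, the left side of \eqref{eq:sum} equals $2k(U,Z)+2k(U,W)$. Since $R(\cdot,Z,\cdot,Z)$ is symmetric, $k(U,Z)=k(X,Z)+k(Y,Z)$, and likewise for $W$. This proves \eqref{eq:sum}.

The coefficient of $t\bar t$ in $k(U_t,\bar U_t)=R(U_t,\bar U_t,\bar U_t,U_t)$ is
\[
2R(U,\bar V,\bar U,V)+2R(U,\bar U,\bar V,V).
\]
The first term is $2k(U,\bar V)$. For the second, the first Bianchi identity gives
\begin{equation}\label{eq:bianchi}
R(U,\bar U,\bar V,V)=k(U,\bar V)-k(U,V),
\end{equation}
and \eqref{eq:lap} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma$ be a complex plane. If $\sigma$ contains a real vector $X\neq0$, complete it to a basis by $V=Z+iW$. Then $k(X,V)=k(X,Z)+k(X,W)\ge0$, and we are done.

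Otherwise the real and imaginary parts of every nonzero $U=X+iY\in\sigma$ span a real plane $P_U$. Since $U\wedge\bar U=-2i\,X\wedge Y$, we have
\[
K(P_U)=k(U,\bar U)/k_0(U,\bar U).
\]
Choose a unit vector $U=X+iY\in\sigma$ that maximizes $K(P_U)$, and call the maximum $\kappa\ge0$. Complete $U$ to a Hermitian orthonormal basis of $\sigma$ by $V=Z+iW$, and write
\[
a=k(U,V)=K^{\C}(\sigma),\qquad b=k(U,\bar V),\qquad c=k_0(U,\bar V)=1-|\langle U,V\rangle|^2 .
\]
Note that $k_0(U,V)=1$.

Every real plane through $X$ or $Y$ meets $P_U$, so by \eqref{eq:pinch} its curvature is at least $\kappa/4$. Hence $4k\ge\kappa k_0$ on each of the four pairs on the right side of \eqref{eq:sum}; on a linearly dependent pair both sides vanish. Applying \eqref{eq:sum} to $k$ and to $k_0$, we get
\begin{equation}\label{eq:first}
4a+4b\ge\kappa(1+c).
\end{equation}

By the choice of $U$, the function $t\mapsto k(U_t,\bar U_t)-\kappa\,k_0(U_t,\bar U_t)$ is nonpositive on $\C$ and vanishes at $t=0$. So its Laplacian at $0$ is nonpositive, which by \eqref{eq:lap} means
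\begin{equation}\label{eq:second}
4b-2a\le\kappa(4c-2).
\end{equation}

Subtracting \eqref{eq:second} from \eqref{eq:first} gives
\begin{equation}\label{eq:final}
6a\ge3\kappa(1-c)=3\kappa\,|\langle U,V\rangle|^2\ge0 .
\end{equation}
Thus $K^{\C}(\sigma)\ge0$.
\end{proof}

\section{Consequences}

Because the proof applies to any algebraic curvature tensor, a shift by a multiple of $\I$ turns Theorem \ref{main} into an estimate without curvature hypotheses.

\begin{corollary}\label{estimate}
At any point $x$ of a Riemannian manifold, every complex plane $\sigma$ satisfies
\[
K^{\C}(\sigma)\ge\delta:=\frac13\min_{P\cap Q\ne\{0\}}\big(4K(Q)-K(P)\big),
\]
where $P$ and $Q$ are real planes in $T_xM$.
\end{corollary}

\begin{proof}
The minimum exists by compactness. The sectional curvature $K'=K-\delta$ of $R-\delta\I$ satisfies $K'(P)\le4K'(Q)$ whenever $P\cap Q\neq\{0\}$. Taking $Q=P$ shows that $K'\ge0$. So $R-\delta\I$ satisfies \eqref{eq:pinch}, and its complex sectional curvature $K^{\C}-\delta$ is nonnegative.
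\end{proof}

\begin{proof}[Proof of Corollary \ref{sphere}]
The hypothesis gives $\delta>0$ at each point. Hence the complex sectional curvature is positive, and the theorem of Brendle and Schoen applies.
\end{proof}

The description in \cite[Section 2]{NW} of the planes of zero curvature can also be read off from the proof.

\begin{corollary}\label{equality}
Suppose that \eqref{eq:pinch} holds at $x$ and that $R\ne0$ at $x$. If $K^{\C}(\sigma)=0$, then $\sigma$ is isotropic, that is, $\langle\cdot,\cdot\rangle$ vanishes on $\sigma$.
\end{corollary}

\begin{proof}
Some real plane has positive curvature. Any two planes meet a common third plane, so \eqref{eq:pinch} gives $K>0$ at $x$. The first case in the proof of Theorem \ref{main} would then give $K^{\C}(\sigma)>0$. We are therefore in the second case, with $\kappa>0$ and with equality in \eqref{eq:first}--\eqref{eq:final}. In particular $\langle U,V\rangle=\langle U,\bar V\rangle=0$.

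We are free to choose the phases of $U$ and $V$ so that $\langle U,U\rangle$ and $\langle V,V\rangle$ are real. Then
\[
U=p\,e_1+iq\,e_2,\qquad V=r\,e_3+is\,e_4,
\]
with $e_1,\dots,e_4$ real and orthonormal, $p,q,r,s>0$ and $p^2+q^2=r^2+s^2=1$. Equality in \eqref{eq:first} means that $R_{1313}=R_{1414}=R_{2323}=R_{2424}=\kappa/4$. The left side of \eqref{eq:bianchi} equals $4R(X,Y,Z,W)$, so \eqref{eq:sum} and \eqref{eq:bianchi} yield
\[
0=k(U,V)=\frac{\kappa}{4}-2pqrs\,R_{1234}.
\]
The same computation and Theorem \ref{main} give
\[
0\le k(e_1+ie_2,\,e_3+ie_4)=\kappa-2R_{1234}.
\]
Hence $(2pq)(2rs)\ge1$, which forces $p=q$ and $r=s$. Thus $\langle U,U\rangle=\langle V,V\rangle=0$.
\end{proof}

\section{Sharpness and the nonpositive case}

Let $R_{\mathrm{FS}}$ be the curvature tensor of $\CP^m$, $m\ge2$, scaled so that $1\le K\le4$. By the K\"ahler symmetry, a complex plane $\sigma$ of vectors of type $(1,0)$ has $K^{\C}(\sigma)=0$. For $0<\varepsilon<1$ the algebraic curvature tensor $R_{\mathrm{FS}}-\varepsilon\I$ has sectional curvatures in $[1-\varepsilon,4-\varepsilon]$, while $K^{\C}(\sigma)=-\varepsilon$. So Corollary \ref{estimate} is attained, and the factor $4$ in \eqref{eq:pinch} cannot be increased.

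Finally, applying the results of Sections 2 and 3 to $-R$ gives the counterpart for nonpositive curvature, as in \cite[Section 4]{NW}.

\begin{corollary}
Assume that $4K(Q)\le K(P)\le0$ for all planes $P,Q\subset T_xM$ with a common line. Then $K^{\C}\le0$ at $x$. If $R\neq0$ at $x$, then $K^{\C}$ can vanish only on isotropic planes.
\end{corollary}

\end{document}
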